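# Collaborative Mean Estimation Among Strategic Agents with Private Costs: Truthfulness, Fairness, and a Tight Θ(√log m) Bound

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider $m$ agents who estimate a vector $\mu\in\mathbb R^d$ from costly Gaussian samples and exchange data without money. Each agent's $d$ sampling costs are known only to her. She may misreport them, collect less than she is asked to, fabricate data, and combine what she receives with data she has kept back. We design a mechanism that uses no information about the costs and in which honest behavior is an exact Nash equilibrium at every cost profile. The mechanism is individually rational. For every $d$, it gives each agent a penalty (estimation error plus collection cost) within $O(\sqrt{\log m})$ of the best egalitarian division of work in which nobody supplies more than a $1/R$ share of any distribution, where $R=O(\log^2m+\log d)$. If shares up to $1/2$ are allowed, a variant achieves $O(\sqrt d\log m)$. We prove three hardness results: *(i)* without a limit on shares, no finite ratio is possible; *(ii)* the factor $\sqrt{\log m}$ is optimal; and *(iii)* when many agents only consume data, the egalitarian baseline also limits the social penalty, on every instance up to relabeling and a change to one agent.

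## 1 Introduction

Organizations that need the same information rarely pay the same price for it. A laboratory that can run one assay cheaply may be unable to run another at all. If each collects what it finds cheap and the results are pooled, everyone can obtain better estimates for less. Chen et al. (2023) and Clinton et al. (2025a) showed how to sustain such exchanges without payments, even when agents can fabricate data.

**The challenge of private costs.** Those mechanisms take the agents' costs as input and use them to divide the work and calibrate punishments. A platform does not observe these costs, and an agent who claims that data is expensive for her will be asked for less of it. Eliciting costs is difficult for two reasons.

*(i)* The only available reward is accuracy, which is produced from the other agents' data. An agent's report changes what the others collect, and so changes what she can be paid.

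*(ii)* The only available punishment is inaccuracy, against which an agent can insure by sampling privately. The price of this insurance is again her private cost.

We determine how much of the gain from collaboration survives.

### 1.1 Summary of Contributions

**Model.** We use the environment of Clinton et al. (2025a), with its unrestricted submissions and estimators, and make the costs private.

**1. Problem formalism.** In §3 we require the recommended strategies to form a Nash equilibrium at every cost profile, so neither the designer nor the agents need a prior. Our baseline $U_r$ is the smallest penalty that can be given to all agents at once, with known costs and obedient agents, when nobody supplies more than a $1/r$ share of any distribution.

**2. Mechanism.** In §4 we give every agent a penalty of $O(\sqrt{\log m})\,U_R$, with $R=O(\log^2m+\log d)$. The ratio depends neither on $d$ nor on the range of the costs. If every agent belongs to a group of $R$ agents with similar costs, then $U_R$ is within a constant of the unrestricted optimum $U_1$. A variant achieves $O(\sqrt d\log m)\,U_2$.

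**3. Hardness results.** In §5 we show that no mechanism has a finite ratio to $U_1$ or to the minimum social penalty. Thus the $O(\sqrt m)$ guarantee for public costs has no counterpart for private costs. We also show that the ratio to $U_r$ is $\Omega(\sqrt{\log m})$ for every $r\le\sqrt m$.

**4. Fairness considerations.** With public costs, equal treatment can raise the social penalty substantially. In §6 we show that private costs can remove this trade-off, because the egalitarian baseline becomes a lower bound on the *average* penalty.

### 1.2 Related Work

**Data sharing with fabrication.** Chen et al. (2023) give a 2-approximation to the minimum social penalty for identical, public costs. The closest work is Clinton et al. (2025a), which treats heterogeneous public costs. It obtains a $\Theta(\sqrt m)$ ratio for the social penalty, and it 8-approximates any division of work that is individually rational on each distribution separately. We take three ideas from these papers: checking a submission against a reference sample, including that sample in the agent's reward, and bounding deviations with increasingly flat normal priors. Clinton et al. (2025b) extend cross-checking to non-Gaussian data. Cross-checking with payments goes back to Miller et al. (2005) and Cai et al. (2015).

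**Private types in collaborative learning.** Karimireddy et al. (2022), Wang et al. (2024) and Hakim et al. (2026) elicit a scalar collection cost without money, in models without fabrication. Capitaine et al. (2024) study private data quality, as do Alaei et al. (2025), who use payments. To our knowledge, no earlier mechanism without money handles private cost vectors together with hidden collection and fabrication.

**Prior-free mechanism design.** Offers computed from the others' reports, random halving, and baselines that exclude a lone dominant participant come from competitive auctions (Goldberg et al., 2006). Our construction of targets uses a lattice argument familiar from markets with gross substitutes (Kelso and Crawford, 1982). Prices that are insensitive to one participant also underlie private allocation (Hsu et al., 2014). Our $\sqrt{\log m}$ lower bound is an information-rent calculation in the style of Myerson (1981). Logarithmic losses of a similar origin occur in money burning (Hartline and Roughgarden, 2008).

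## 2 Description of the Environment

**Preliminaries.** There are $m\ge2$ agents and an unknown $\mu\in\mathbb R^d$. Agent $i$ privately knows her cost vector $c_i\in(0,\infty]^d$. Collecting an amount $n>0$ from distribution $k$ costs her $c_{ik}n$ and yields a sample mean with law $\mathcal N(\mu_k,1/n)$. Observations are independent, and $\infty\cdot0=0$. A known variance $\sigma^2$ reduces to this case by replacing $(n,c)$ with $(n/\sigma^2,c\sigma^2)$. Amounts are real numbers; the earlier papers also disregard rounding.

We write $c_{(j),k}$ for the $j$-th smallest cost for distribution $k$. A *spectator* is an agent whose costs are all infinite.

**Mechanisms and strategies.** A mechanism has two rounds.

1. Each agent sends a message and receives a private reply.
2. Each agent chooses amounts $n_i\in[0,\infty)^d$, observes her data $X_i$, and makes a submission. The mechanism returns information to her, and she forms an estimate $\hat\mu_i$ from everything she has seen.

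The mechanism sees only messages and submissions. A strategy specifies all of an agent's choices, which may be arbitrary randomized functions of her information.

**Penalty.** The penalty of agent $i$ is
$$p_i=\sup_{\mu\in\mathbb R^d}\mathbb E\big[\|\hat\mu_i-\mu\|_2^2+c_i\cdot n_i\big],$$
where the expectation covers the data, the strategies and the mechanism. The social penalty is $\sum_ip_i$.

## 3 Problem Definition

### 3.1 A Baseline for Individual Rationality

The facts in this section are proved in Appendix A.

**Fact 1.** *Under any mechanism and strategies, let $\bar n_i=\mathbb E\,n_i$ and $\bar N_k=\sum_i\bar n_{ik}$. Then $p_i\ge\sum_k1/\bar N_k+c_i\cdot\bar n_i$.*

In particular, the best penalty of an agent working alone is $2\sum_k\sqrt{c_{ik}}$, which she attains with sample means.

### 3.2 A Baseline for Efficiency

A *division of work* is a matrix $n\ge0$ with totals $N_k=\sum_in_{ik}>0$. It is *$r$-redundant* if $n_{ik}\le N_k/r$ for all $i,k$. Define
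$$E(n)=\sum_k\frac1{N_k},\qquad b(n)=\max_i\,c_i\cdot n_i,\qquad U_r(c)=\inf_{n\ r\text{-redundant}}\big(E(n)+b(n)\big).$$
The quantity $U_1$ is the value of the egalitarian bargaining solution of Clinton et al. (2025a). By Fact 1, some agent has penalty at least $U_1$ under any mechanism and any strategies.

**Fact 2.**

*(a) Every $r$-redundant $n$ satisfies $U_r\le2\sqrt{b(n)E(n)}$. If $U_r<\infty$, it is attained by some $n$ with $b(n)=E(n)=U_r/2$.*

*(b) If $j\le\min\{m,\,r/2+1\}$, then $\sum_k\sqrt{c_{(j),k}}\le\sqrt m\,U_r$.*

*(c) Suppose the agents can be partitioned into groups of size at least $r$, with $c_i\le2c_j$ coordinatewise within each group. Then $U_r\le\sqrt2\,U_1$.*

### 3.3 Desiderata for Mechanism Design

The designer recommends a strategy $s_i^\star(c_i)$ that depends only on the agent's own costs. Let $p_i(c)$ be the penalty when everyone follows the recommendation. We ask for the following at **every** profile $c$.

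1. *Ex post incentive compatibility (IC):* $(s_i^\star(c_i))_i$ is a Nash equilibrium.
2. *Individual rationality (IR):* $p_i(c)\le2\sum_k\sqrt{c_{ik}}$ for all $i$.
3. *Efficiency:* $\max_ip_i(c)\le\alpha\,U_r(c)$, with $\alpha$ and $r$ small.

## 4 Mechanism and Theoretical Results

Our mechanism $M_{\rm LOO}$ (leave one out) makes each agent an offer computed from the other agents' reports. It uses the parameters
$$L=\max\{16,\ln m\},\quad \eta=\frac1L,\quad \gamma=1-\eta,\quad \rho=\lceil1000(L^2+\ln d)\rceil,\quad \kappa=\frac\rho{50},\quad \beta=\frac{\eta}{1600\kappa},\quad R=64\rho .$$
We have not optimized the constants.

**Offers.** An offer to agent $i$ has a *promise* $q_i\in[0,\infty)^d$, which is the amount of the others' data needed to honor it. It also has a function $J_i(n)$, which will be a lower bound on her penalty if she collects $n$. There are two kinds of offer.

The *default offer* is unconditional. Let $x_{ik}$ be the second smallest cost for $k$ among the other agents, or $\infty$ if there is none. Then
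$$q_{ik}=\bar q_{ik}:=\frac1{2\sqrt{x_{ik}}},\qquad J_i(n)=\sum_k\frac1{n_k+q_{ik}}+c_i\cdot n .$$

A *contract* is specified by targets $T\in(0,\infty)^d$. Put
$$\tau_k=\kappa T_k,\qquad w_k=\frac{1/T_k}{\sum_j1/T_j},\qquad u_k=\frac{n_k}{n_k+T_k},$$
$$V(u)=\frac1m+\sum_kw_ku_k^\gamma,\qquad \pi_k(u)=\frac12\Big(V(u)^\eta+\frac{u_k^\gamma}{16}\Big).$$
The agent receives precision $\tau_k$ on distribution $k$, and a further $\tau_k$ if she passes a test. An honest agent passes with probability $\pi_k(u)$. Accordingly $q_{ik}=2\tau_k$ and
$$J_i(n)=\sum_k\Big(\frac{1-\pi_k(u)}{n_k+\tau_k}+\frac{\pi_k(u)}{n_k+2\tau_k}\Big)+c_i\cdot n.\tag{1}$$

**Tests.** Let $\hat n$ be the amounts assigned to the agent, and let $\hat u$ be the corresponding value of $u$. Set $t_{kj}=2\hat u_j\,\partial_j\pi_k(\hat u)/\pi_k(\hat u)$ if $\hat u_j>0$, and $t_{kj}=0$ otherwise. If her submission differs from a reference sample by $\Delta\in\mathbb R^d$, she passes test $k$ with probability
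$$\varphi_k(\Delta)=\pi_k(\hat u)\prod_j\frac1{\sqrt{1-t_{kj}}}\exp\Big(-\frac{t_{kj}T_j\hat u_j\Delta_j^2}{2(1-t_{kj})}\Big).\tag{2}$$
Lemma 1 shows that this number lies in $[0,1]$.

**Computing targets.** Let $\psi(u)=u^{-\eta}(1-u)^2$. This is a decreasing bijection from $(0,1)$ to $(0,\infty)$, and we put $\psi^{-1}(\infty)=0$. Given targets $T$ and a scale $W>0$, define agent $i$'s *planned shares* $v_{ik}(T,W)$ and multiplier $\lambda_i>0$ by
$$v_{ik}=\psi^{-1}\Big(\frac{c_{ik}T_k^2}{\lambda_i}\Big),\qquad \lambda_i\Big(\frac1m+\sum_k\frac{v_{ik}^\gamma}{T_kW}\Big)=\beta.\tag{3}$$
After substituting the first equation, the left side of the second increases strictly and continuously from $0$ to $\infty$ with $\lambda_i$. So the solution is unique and continuous in $(T,W)$.

> **Algorithm 1: Compute-Targets**
>
> *Input:* a partition $(A,B)$ of the agents, a set $S\subseteq A$, and the reports of $S\cup B$.
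>
> 1. Let $C_k$ be the second smallest cost for $k$ in $B$. The algorithm is used only when every $C_k$ exists and is finite. Set $F_k=1/(5\kappa\sqrt{C_k})$ and $h(S)=\max_k|\{i\in S:c_{ik}<C_k\}|$.
> 2. For $W>0$, let $\mathcal F(S,W)$ be the set of $T$ that satisfy, for every $k$:
>    - (F1) $0\le\ln(T_k/F_k)\le\eta\,(\rho-h(S))_+$;
>    - (F2) $T_k=F_k$, or $\sum_{i\in S}v_{ik}(T,W)\ge\rho+L\ln(T_k/F_k)$.
> 3. Let $T(S,W)$ be the coordinatewise greatest element of $\mathcal F(S,W)$.
> 4. Let $W(S)$ solve $\sum_k1/T_k(S,W)=W$. Return $T(S)=T(S,W(S))$.

Lemma 2 shows that steps 3 and 4 are well defined.

> **Algorithm 2: $M_{\rm LOO}$**
>
> 1. Place each agent in one of two halves by an independent fair coin. Ask for cost reports.
> 2. For each agent $i$, let $A$ be her half and $B$ the other half. If every $C_k$ is finite and $h(A\setminus i)<\rho$, give her the contract $T(A\setminus i)$. Otherwise give her the default offer.
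> 3. Assign her a minimizer $\hat n_i$ of $J_i$, using her reported costs and a fixed tie-breaking rule. Under the default offer take $\hat n_{ik}=(c_{ik}^{-1/2}-q_{ik})_+$.
> 4. Receive a submission $y_i\in\mathbb R^d$ from each agent.
> 5. For each $i$, if $\sum_{l\ne i}\hat n_{lk}<q_{ik}$ for some $k$, return $y_i$ to her. Otherwise average the others' submissions for each $k$ with weights $\hat n_{lk}$, and continue as follows.
>    - *Default.* From this average extract a signal of precision $q_{ik}$. Return its precision-weighted average with $y_{ik}$, which has weight $\hat n_{ik}$. Return $0$ if both weights vanish.
>    - *Contract.* Extract independent signals $Z_k^0,Z_k^1,Z_k^2$ of precisions $T_k,\ \tau_k-T_k,\ \tau_k$. Draw $I_k\sim\mathrm{Bernoulli}(\varphi_k(y_i-Z^0))$, and return
> $$\frac{\hat n_{ik}y_{ik}+T_kZ_k^0+(\tau_k-T_k)Z_k^1+I_k\tau_kZ_k^2}{\hat n_{ik}+\tau_k+I_k\tau_k}.$$

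Extraction does not require knowing $\mu$. Suppose $Y\sim\mathcal N(\mu_k,1/N)$, and the desired precisions $a_j>0$ have sum $a\le N$. Draw independent $\xi\sim\mathcal N(0,1/a-1/N)$ and $\xi_j\sim\mathcal N(0,1/a_j)$. The variables $Y+\xi+\xi_j-\sum_la_l\xi_l/a$ are then independent with laws $\mathcal N(\mu_k,1/a_j)$.

**Walk through.** Since $V^\eta\approx1+\eta\ln V$, a contract rewards roughly the logarithm of the value an agent supplies. Agents of very different productivity therefore choose to spend similar amounts, as the egalitarian baseline requires. Each spends about a $1/L$ fraction of her estimation error. Balancing error against spending turns this into a loss of $\sqrt L$.

The weights $w_k$ act as prices and direct each agent to the distributions where she is most useful. The term $u_k^\gamma/16$ preserves incentives for an agent who can insure herself on most distributions.

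**Recommended strategies.** Report $c_i$ truthfully, collect $\hat n_i$, submit the sample means (with $0$ where nothing is collected), and accept the returned estimate.

**Theorem 1.** *$M_{\rm LOO}$ is ex post IC and IR, even conditionally on its random partition. For every $c\in(0,\infty]^{m\times d}$ and every agent $i$,*
$$p_i(c)\le16000\sqrt L\;U_R(c)=O(\sqrt{\log m})\,U_R(c),\qquad R=O(\log^2m+\log d).$$

Under the condition of Fact 2(c) with $r=R$, every penalty is therefore within $O(\sqrt{\log m})$ of the best maximum penalty achievable with known costs and obedient agents. Redundancy two is enough if one accepts a larger ratio.

**Theorem 2.** *There is an ex post IC and IR mechanism with $p_i(c)=O(\sqrt d\log m)\,U_2(c)$ for all $c$ and $i$.*

**Proof challenges.** The tests must be bounded and yet reproduce (1) exactly against all misreports and fabrications. This follows from a log-convexity property of $\pi_k$ (Lemma 1).

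The main difficulty is that the $m$ offers come from $m$ different hypothetical markets, and all of them must be honored from one pool of data. The growing requirement in (F2) makes those markets nearly identical (Lemma 2). We then show that actual best responses, including private insurance, supply a constant fraction of the planned shares (Lemma 3). The remaining promises are small enough to be met by data that agents collect for their own use (Lemma 4). The proofs are in Appendices B and C.

## 5 Hardness Results

The following results apply to all mechanisms of §2 and are proved in Appendix D. The first shows that the baseline must limit the share of a single agent.

**Theorem 3.** *Let $d=1$ and $m\ge2$. For every ex post IC mechanism, $\max_ip_i(c)/U_1(c)$ is unbounded over profiles with at least one finite cost. The same holds for the ratio of its social penalty to the minimum social penalty among IR outcomes.*

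An agent with a very low cost can pose as a spectator and add her own data to what she receives. To prevent this, a much more expensive agent must be kept at work.

The second result shows that the ratio in Theorem 1 is optimal, even if only the average penalty is measured. Note that for $d=1$ we have $R\le\sqrt m$ once $m$ is large.

**Theorem 4.** *Let $d=1$, $m\ge3$, and let $r\le\sqrt m$ be a positive integer. For every ex post IC mechanism there is $c\in\{1/m,2/m,\dots,1\}^m$ with*
$$\frac1m\sum_ip_i(c)\ge\frac{\sqrt{\ln m}}{29}\,U_r(c).$$

The proof also covers Bayes–Nash equilibria when the costs are known to be independent and uniform on this grid.

## 6 Fairness

Minimizing the social penalty with public costs places a heavy load on a few agents. With private costs, any of them can claim to be a spectator. Spectators must therefore be treated no better than the agents who work hardest.

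**Theorem 5.** *Suppose at least half the agents in $c$ are spectators. For every ex post IC mechanism there is a profile $c'$, obtained from $c$ by making at most one more agent a spectator and permuting the agents, such that*
$$\sum_ip_i(c')\ge\frac m2\,U_1(c).$$

Deleting one agent from a $2R$-redundant division leaves an $R$-redundant division with at most twice the error. Hence $M_{\rm LOO}$ has social penalty $O(\sqrt{\log m})\,m\,U_{2R}(c)$ at every such $c'$. When $U_{2R}(c)=O(U_1(c))$, its worst social penalty over these profiles is optimal up to $O(\sqrt{\log m})$, even among mechanisms designed for this particular $c$.

**Two examples.** Let $d=1$, let $\sqrt m$ agents have cost $1$, and let the rest be spectators. Theorem 5 gives a social penalty of at least $m^{3/4}$. If each non-spectator obediently collected one unit, the outcome would be IR with social penalty $O(\sqrt m)$. So the social-penalty baseline is out of reach by a factor $\Omega(m^{1/4})$ even when suppliers are plentiful.

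Next let $m=dt$ with $t\ge R$. Each distribution has $t$ specialists with cost $1$, who cannot sample any other distribution. Then $U_R=2\sqrt{d/t}$, and $mU_R=2d\sqrt m$ is the unconstrained minimum social penalty. Theorem 1 thus recovers the full gain from specialization up to $O(\sqrt{\log m})$. For $d>4t$, this division of work fails the per-distribution condition under which Clinton et al. (2025a) obtain their constant factor.

## 7 Conclusion

Private costs, hidden collection and fabrication can be handled together, without money or priors. Against the egalitarian baseline with polylogarithmic redundancy, the optimal ratio is $\Theta(\sqrt{\log m})$, while no finite ratio is possible without redundancy.

Our constants are large, so the guarantees are asymptotic. We do not address computation, collusion or equilibrium selection. Whether the factor $\sqrt d$ in Theorem 2 can be removed remains open.

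## A Proofs of the Facts

**Fact 1.** Amounts are chosen before any data is seen, so their law does not depend on $\mu$. Give $\mu$ the prior $\mathcal N(0,I/\zeta)$ and reveal all amounts and data. The Bayes risk is $\mathbb E\sum_k1/(\zeta+N_k)$, which is at least $\sum_k1/(\zeta+\bar N_k)$ by Jensen's inequality. The maximum risk is at least the Bayes risk. Let $\zeta\to0$. ∎

**Fact 2.** (a) Scaling $n$ by $t>0$ preserves redundancy and changes $(b,E)$ to $(tb,E/t)$. The infimum is attained because the finite sublevel sets of $E+b$ are compact.

(b) Take $n$ attaining $U_r<\infty$. The $j-1$ cheapest agents for $k$ supply at most $N_k/2$, so $\sum_kc_{(j),k}N_k\le2m\,b(n)$. By Cauchy–Schwarz, $\sum_k\sqrt{c_{(j),k}}\le\sqrt{2m\,b(n)E(n)}\le\sqrt m\,U_r$.

(c) Take $n$ attaining $U_1<\infty$ and average its rows within each group. The result is $r$-redundant, $E$ is unchanged, and $b$ at most doubles. Apply (a). ∎

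## B Proof of Theorem 1

We use throughout that $\eta\le1/16$, $\kappa\ge320L$ and $m^\eta\le e$. Since $1/m\le V\le2$, we also have $e^{-1}\le V^\eta\le1.05$ and $\pi_k\le0.56$.

### B.1 The tests implement the contract

**Lemma 1.** *We have $0\le\varphi_k\le1$. If $u\in(0,1)^d$ and the $\Delta_j$ are independent normals with arbitrary means and variances $1/(T_ju_j)$, then $\mathbb E\varphi_k(\Delta)\le\pi_k(u)$. If instead the $\Delta_j$ with $\hat u_j>0$ are independent $\mathcal N(0,1/(T_j\hat u_j))$, then $\mathbb E\varphi_k(\Delta)=\pi_k(\hat u)$.*

*Proof.* Write $t_j=t_{kj}$ and $V=V(\hat u)$. Differentiating $\pi_k$ gives
$$\sum_jt_j\le\frac{\eta V^\eta+1/16}{V^\eta/2}\le2\eta+\frac e8\le\frac12 .$$
Hence $\prod_j(1-t_j)\ge1/2$, and $\varphi_k\le0.56\sqrt2<1$.

For $\Delta\sim\mathcal N(a,s)$ and $\theta\ge0$ we have $\mathbb E e^{-\theta\Delta^2/2}\le(1+\theta s)^{-1/2}$, with equality when $a=0$. Taking products over the support of $\hat u$,
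$$\mathbb E\varphi_k\le\pi_k(\hat u)\prod_j\Big(1-t_j+t_j\frac{\hat u_j}{u_j}\Big)^{-1/2}\le\pi_k(\hat u)\prod_j\Big(\frac{u_j}{\hat u_j}\Big)^{t_j/2}.$$
The second step is the weighted AM–GM inequality. Both steps are equalities in the second case of the lemma.

Sums and positive powers preserve log-convexity. So $\ln\pi_k$, with the coordinates outside the support set to $0$, is convex in the variables $\ln u_j$. Its gradient at $\hat u$ is $(t_j/2)_j$. By the tangent inequality and the monotonicity of $\pi_k$, the last expression is at most $\pi_k(u)$. ∎

### B.2 The targets exist and are stable

**Lemma 2.** *Algorithm 1 is well defined. If $S,S'\subseteq A$ differ in one agent, then $e^{-\eta}T(S)\le T(S')\le e^\eta T(S)$.*

*Proof.* **Step 1: monotonicity.** Let $\delta\ge0$. We claim that
$$T'\ge e^{-\delta}T,\quad T'_k=e^{-\delta}T_k,\quad W'\ge e^{-\delta}W\quad\Longrightarrow\quad v_{ik}(T',W')\ge v_{ik}(T,W).\tag{4}$$
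Let $\lambda$ solve (3) at $(T,W)$, and try the multiplier $e^{-2\delta}\lambda$ at $(T',W')$. The share of $k$ is unchanged, and no other share increases. Also $1/(T_j'W')\le e^{2\delta}/(T_jW)$ for every $j$. The left side of the second equation in (3) is therefore at most $\beta$. So the true multiplier is at least $e^{-2\delta}\lambda$, which proves (4).

**Step 2: greatest elements.** The set $\mathcal F(S,W)$ is compact and contains $F$. By (4) with $\delta=0$, it is closed under coordinatewise maxima. A maximizer of $\sum_kT_k$ is therefore its greatest element.

**Step 3: scaling.** Suppose that $S'=S$ and $\delta\ge0$, or that $S,S'$ differ in one agent and $\delta=\eta$. We claim that
$$W'\ge e^{-\delta}W\quad\Longrightarrow\quad T(S',W')\ge e^{-\delta}T(S,W).\tag{5}$$
Let $T=T(S,W)$ and $T'=\max\{F,e^{-\delta}T\}$. It suffices to show that $T'\in\mathcal F(S',W')$.

Condition (F1) holds because one agent changes $h$ by at most $1$. For (F2), suppose $T'_k>F_k$. Then $T'_k=e^{-\delta}T_k$ and $T_k>F_k$. By (4), no planned share of $k$ decreases. If an agent is removed, the sum of shares loses less than $1$, while the requirement falls by $L\delta=1$. So (F2) holds.

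**Step 4: the scale.** By (5) with $S'=S$, the map $W\mapsto T(S,W)$ is nondecreasing and continuous. By (F1), $\sum_k1/T_k(S,W)$ stays between two positive constants. Hence $W(S)$ exists and is unique.

Now let $S,S'$ differ in one agent. By (5), $\sum_k1/T_k(S',e^\eta W(S))\le e^\eta W(S)$, so $W(S')\le e^\eta W(S)$. By symmetry $W(S')\ge e^{-\eta}W(S)$. Applying (5) again gives $T(S')\ge e^{-\eta}T(S)$. The other inequality is symmetric. ∎

### B.3 Best responses supply the planned shares

**Lemma 3.** *Let $W=\sum_k1/T_k$ and $e^{-\eta}T\le T'\le e^\eta T$. The function $J_i$ of the contract $T'$ has a minimizer. Every minimizer $n$ satisfies, for all $k$,*
$$n_k+2\kappa T'_k\ge c_{ik}^{-1/2}\qquad\text{and}\qquad n_k\ge\frac{T_k\,v_{ik}(T,W)}{22}.$$

*Proof.* Drop the index $i$. The quantities $u,\tau,w,V$ below belong to the contract $T'$, and $W'=\sum_k1/T'_k$. Let $(v,\lambda)$ solve (3) at $(T,W)$.

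If $c_k=\infty$, then $n_k=v_k=0$ and both claims hold. In the remaining coordinates $J$ is continuous and coercive, so it has a minimizer. These coordinates of a minimizer are positive, since $u_k^\gamma$ has infinite slope at $0$.

**Step 1: first-order conditions.** Put
$$G_k=\frac1{n_k+\tau_k}-\frac1{n_k+2\tau_k},\qquad g_k=\frac{1-\pi_k}{(n_k+\tau_k)^2}+\frac{\pi_k}{(n_k+2\tau_k)^2}.$$
We have $\frac{d}{dn_k}u_k^\gamma=\gamma\psi(u_k)/T'_k$. For finite $c_k$, stationarity of (1) reads
$$c_kT_k'^2=g_kT_k'^2+(\Lambda+\ell_k)\,\psi(u_k),\qquad \Lambda=\frac{\gamma\eta V^{\eta-1}}{2W'}\sum_jG_j,\qquad \ell_k=\frac{\gamma T'_kG_k}{32}.\tag{6}$$
In particular $c_k\ge g_k\ge(n_k+2\tau_k)^{-2}$, which is the first claim.

Let $\ell=\gamma/(64\kappa)$. We always have $g_kT_k'^2\le\kappa^{-2}$ and $\ell_k\le\ell$. If $u_k\le1/2$, then $n_k\le T'_k$, so
$$G_k\ge\frac{e^{-\eta}}{2\kappa T_k'}\qquad\text{and}\qquad \ell_k\ge e^{-\eta}\ell.\tag{7}$$
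Finally, $u^\eta\psi(u)$ is decreasing. Thus for $a\ge0$,
$$\psi(x)\le e^{a\eta}\psi(x')\quad\Longrightarrow\quad x'\le e^ax.\tag{8}$$

**Step 2: $\Lambda+\ell\ge\lambda$.** Suppose instead that $\Lambda+\ell<\lambda$. Then $\lambda>\ell$, and (6) gives
$$\psi(v_k)=\frac{c_kT_k^2}\lambda\le e^{2\eta}\Big(\psi(u_k)+\frac1{\kappa^2\ell}\Big)\le e^{2\eta}\Big(\psi(u_k)+\frac\eta4\Big).$$
If $v_k\le1/2$, then $\psi(v_k)\ge1/4$. Since $1-\eta e^{2\eta}\ge e^{-2\eta}$, it follows that $\psi(v_k)\le e^{4\eta}\psi(u_k)$, and (8) gives $u_k\le e^4v_k$. This inequality is trivial if $v_k>1/2$.

Also $w_k\le e^{2\eta}/(T_kW)$. Using (3),
$$V\le e^{4+2\eta}\,\frac\beta\lambda\le\frac{62\beta}\lambda<\frac{62\beta}\ell<\frac14 .$$
So the coordinates with $u_k\le1/2$ have total $w$-weight at least $1/2$. By (7), $\sum_jG_j\ge e^{-\eta}W'/(4\kappa)$. Therefore
$$\Lambda\ge\frac{\gamma\eta\,e^{-1-\eta}}{8\kappa V}\ge\frac\eta{25\kappa V}\ge\frac{\eta\lambda}{1550\,\kappa\beta}>\lambda,$$
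a contradiction.

**Step 3: conclusion.** If $u_k>1/2$, then $n_k>T'_k\ge e^{-\eta}T_k$ and we are done. Otherwise (6), (7) and Step 2 give $c_kT_k'^2\ge e^{-\eta}\lambda\psi(u_k)$. Hence $\psi(u_k)\le e^{3\eta}\psi(v_k)$, and (8) gives $v_k\le e^3u_k$. Thus $n_k\ge T'_ku_k\ge e^{-3-\eta}T_kv_k\ge T_kv_k/22$. ∎

### B.4 Every promise is honored

**Lemma 4.** *For every partition and every profile of reports, $\sum_{l\ne j}\hat n_{lk}\ge q_{ik}$ for all $i,j,k$.*

*Proof.* All costs in this proof are reported costs. Fix $k$ and let $q^*=1/(2\sqrt{c_{(2),k}})$. Call $q_{ik}$ *backed* if the claimed inequality holds for every $j$. We first show that each promise is backed or is at most $q^*$. Let $A$ be the half containing $i$.

- If $i$ has the default offer, then $q_{ik}\le q^*$ because $x_{ik}\ge c_{(2),k}$.
- If $i$ has a contract and $T_k(A)=F_k$, then Lemma 2 gives $q_{ik}\le2\kappa e^\eta F_k\le1/(2\sqrt{C_k})\le q^*$.
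- If $i$ has a contract and $T_k(A)>F_k$, then $h(A)<\rho$ by (F1). So every agent in $A$ has a contract. Lemmas 2 and 3 and condition (F2) give, for every $j$,
$$\sum_{l\in A\setminus j}\hat n_{lk}\ge\frac{(\rho-1)T_k(A)}{22}\ge2\kappa e^\eta T_k(A)\ge q_{ik}.$$

It remains to show that $\sum_{l\ne j}\hat n_{lk}\ge q^*$ for every $j$. Choose $a\ne j$ among the two cheapest agents for $k$. Under either offer, $\hat n_{ak}+q_{ak}\ge c_{ak}^{-1/2}\ge2q^*$. If $q_{ak}\le q^*$, then $\hat n_{ak}\ge q^*$. Otherwise $q_{ak}$ is backed, and the sum is at least $q_{ak}>q^*$. ∎

In particular, the first branch of step 5 in Algorithm 2 is never taken.

### B.5 Incentive compatibility and individual rationality

Fix the partition, the true profile and an agent $i$. Let the others follow the recommendation. Her offer depends only on their reports. Let $J_i$ be its function at her true costs. By Lemma 4, whatever she reports, the extracted signals have mean $\mu$ and the stated precisions. Given $\mu$, they are independent of her data. We treat a contract below. The default offer is the same argument with one signal and no test.

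**The recommendation gives penalty $\min J_i$.** When $\hat n_{ik}>0$, the difference $X_{ik}-Z_k^0$ is centered normal with variance $1/\hat n_{ik}+1/T_k=1/(T_k\hat u_k)$. By Lemma 1, $\Pr(I_k=1)=\pi_k(\hat u)$.

These differences are independent of the sums $\hat n_{ik}X_{ik}+T_kZ_k^0$, and the tests ignore coordinates with $\hat n_{ik}=0$. Given $I_k$, the returned estimate is therefore unbiased with variance $1/(\hat n_{ik}+\tau_k+I_k\tau_k)$. For every $\mu$, her expected loss is $J_i(\hat n_i)=\min J_i$.

**No strategy does better.** Give $\mu$ the prior $\mathcal N(0,I/\zeta)$ and condition on the agent's private randomness. This fixes her report, her assignment, the amounts $n$ she actually collects, and her submission as a function of $X_i$.

Reveal to her $Z^0$, $Z^1$, the bits $I_k$, and those $Z_k^2$ with $I_k=1$. She can compute the mechanism's output from these. The law of the bits given $(X_i,Z^0)$ does not depend on $\mu$. Her posterior for $\mu_k$ is thus normal with precision $\zeta+n_k+\tau_k+I_k\tau_k$. With $P_k=\Pr(I_k=1)$, her Bayes risk is at least
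$$\sum_k\Big(\frac{1-P_k}{\zeta+n_k+\tau_k}+\frac{P_k}{\zeta+n_k+2\tau_k}\Big).\tag{9}$$

Given $X_i$, the coordinates of $y_i-Z^0$ are independent normals with variances
$$\frac1{\zeta+n_k}+\frac1{T_k}=\frac1{T_ku_k^\zeta},\qquad\text{where } u_k^\zeta=\frac{\zeta+n_k}{\zeta+n_k+T_k}.$$
Lemma 1 gives $P_k\le\pi_k(u^\zeta)$, whatever her assignment and submission. Expression (9) decreases in each $P_k$, so we may substitute this bound. After adding $c_i\cdot n$, the result tends to $J_i(n)$ as $\zeta\to0$. By Fatou's lemma over her private randomness, her penalty is at least $\mathbb E J_i(n)\ge\min J_i$.

This proves IC for each partition. Including the partition in the application of Fatou's lemma proves it unconditionally. IR follows from $J_i(n)\le\sum_k(1/n_k+c_{ik}n_k)$.

### B.6 Efficiency

Let $U=U_R(c)$. We may assume $U<\infty$, so $m\ge R$. By Fact 2(a) and scaling, there is an $R$-redundant division $n^*$, with totals $N_k^*$, such that
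$$b:=b(n^*)=\frac U{2\sqrt L},\qquad E:=E(n^*)=\frac{\sqrt L\,U}2 .$$

**Step 1: a bound for every partition.** Under the default offer, agent $i$'s penalty on distribution $k$ is at most
$$\min\{1/\bar q_{ik},\,2\sqrt{c_{ik}}\}\le2\sqrt{c_{(2),k}}.\tag{10}$$
If she has a contract, at most $\rho+1$ agents have cost below $C_k$. These are at most $\rho-1$ agents in $A\setminus i$, agent $i$ herself, and at most one agent in $B$. So $C_k\le c_{(\rho+2),k}$, and Fact 2(b) gives
$$J_i(0)\le\sum_k\frac1{\kappa F_k}=5\sum_k\sqrt{C_k}\le5\sqrt m\,U.\tag{11}$$
Under either offer her penalty is at most $5\sqrt m\,U$.

**Step 2: good partitions.** Let $j=\lfloor\rho/2\rfloor$. Call a partition *good* if, for every $k$, each half supplies at least $N_k^*/4$ in $n^*$ and contains at least two of the $j$ cheapest agents for $k$. Since $\sum_i(n^*_{ik}/N_k^*)^2\le1/R$, Hoeffding's inequality and a union bound give
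$$\Pr(\text{not good})\le2d\big(e^{-R/8}+(j+1)2^{-j}\big)\le\frac1m .$$
Partitions that are not good thus contribute at most $5U$ to any agent's penalty.

Fix a good partition and a half $A$. Then $C_k\le c_{(j),k}<\infty$ and $h(A)\le\rho/2$, so every agent in $A$ has a contract. Write $T=T(A)$, $W=W(A)$ and $w_k=1/(T_kW)$. Let $(v_i,\lambda_i)$ solve (3) at $(T,W)$. By Lemma 2, each agent in $A$ has penalty at most $J_i(0)\le e^\eta W/\kappa$. We will prove
$$W/\kappa\le14400\sqrt L\,U.\tag{12}$$
Since $2RE/\kappa=3200\sqrt L\,U$, we may assume $W\ge2RE$. In particular $W\ge\kappa U$.

**Step 3: the total planned supply is bounded.** Let $D_k=\sum_{i\in A}v_{ik}$. If the upper bound in (F1) is slack at $k$, then $D_k\le2\rho$. Otherwise the inequality in (F2) would be strict, because its right side is at most $2\rho$. We could then raise $T_k$ slightly. By (4) the other constraints would still hold, contradicting maximality.

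If the upper bound is tight at $k$, then $T_k\ge e^{\eta\rho/2}F_k\ge m^{500}F_k$. By (11) and $W\ge\kappa U$, these coordinates have total weight at most $1/m$. As $D_k\le m$ always,
$$\sum_kw_kD_k\le2\rho+1\le3\rho .$$
For $v\in[0,1]$ we have $v^\gamma\le e(v+1/m)$, as one sees by treating $v\ge1/m$ and $v<1/m$ separately. Summing (3) over $A$ gives
$$\beta\sum_{i\in A}\frac1{\lambda_i}\le1+e(3\rho+1)\le9\rho.\tag{13}$$

**Step 4: comparison with the baseline.** Let $\mathcal K=\{k:T_k\le N_k^*/R\}$. The coordinates outside $\mathcal K$ have total weight at most $RE/W\le1/2$.

Put $z_{ik}=Rn^*_{ik}/N_k^*\in[0,1]$. Then $\sum_{i\in A}z_{ik}\ge R/4$, and $z_{ik}T_k\le n^*_{ik}$ for $k\in\mathcal K$. For each $i$ and $k$, either $v_{ik}\ge1/2$ or $c_{ik}T_k^2/\lambda_i\ge1/4$. In both cases,
$$z_{ik}\le2v_{ik}+\frac{4z_{ik}c_{ik}T_k^2}{\lambda_i}.$$
Multiply by $w_k$ and sum over $i\in A$ and $k\in\mathcal K$. Using (13),
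$$8\rho=\frac R8\le6\rho+\frac4W\sum_{i\in A}\frac{c_i\cdot n_i^*}{\lambda_i}\le6\rho+\frac{36\rho\,b}{\beta W}.$$
Hence $W\le18b/\beta=28800\,\kappa Lb$, which is (12).

Finally, $p_i(c)\le14400\,e^\eta\sqrt L\,U+5U\le16000\sqrt L\,U$. ∎

## C Proof of Theorem 2

**One distribution.** Let $d=1$ and drop the index $k$. Modify step 2 of Algorithm 2 by switching a contract holder $i$ to the default offer whenever $\bar q_i\ge3\kappa T(A\setminus i)$. Her offer still depends only on the others' reports.

Only the third case in the proof of Lemma 4 needs attention. If some $l\in A$ is switched, then Lemma 2 bounds every contract promise in $A$ by $2\kappa e^{2\eta}T(A\setminus l)\le\bar q_l\le q^*$. If nobody in $A$ is switched, the original argument applies. So Lemma 4 still holds, and IC and IR follow as in B.5.

Switching can only lower an agent's penalty, so the bound of Theorem 1 remains valid. An agent who keeps her contract has penalty at most $\min\{3/\bar q_i,\,2\sqrt{c_i}\}\le6\sqrt{c_{(2)}}$. Together with (10),
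$$p_i\le\min\big\{6\sqrt{c_{(2)}},\ 16000\sqrt L\,U_R\big\}.$$

Take a division attaining $U_2<\infty$, with total $N$ and maximum spending $b$. Then $U_2=2\sqrt{b/N}$. There are two cases.

- The $R$ cheapest agents (all agents, if $m<R$) supply at least $3N/4$. The cheapest supplies at most $N/2$, so $N/4\le Rb/c_{(2)}$. Hence $\sqrt{c_{(2)}}\le\sqrt R\,U_2$.
- The remaining agents supply more than $N/4$. Each of them supplies at most $a=b/c_{(R)}$. Reset the amounts of the $R$ cheapest agents to $a$. The new division is $R$-redundant, has total at least $N/4$, and has spending at most $b$. Hence $U_R\le2U_2$.

Since $R=O(L^2)$ when $d=1$, both cases give $p_i=O(L)\,U_2$.

**Many distributions.** Run a separate copy of this mechanism for each distribution. The argument of B.5 applies with $J_i$ equal to the sum of the $d$ one-dimensional functions, so the combined mechanism is IC and IR. Let $n$ attain $U_2(c)<\infty$, and let $c_{\cdot k}$ denote the costs for distribution $k$. By Fact 2(a) and Cauchy–Schwarz,
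$$\sum_kU_2(c_{\cdot k})\le\sum_k2\sqrt{b(n)/N_k}\le2\sqrt{d\,b(n)E(n)}=\sqrt d\,U_2(c).\qquad∎$$

## D Hardness Results

An agent can always play the strategy recommended for another cost vector. Also, a spectator with finite penalty collects nothing almost surely.

### D.1 Proof of Theorem 3

Let $c^\varepsilon=(\varepsilon,1,\infty,\dots,\infty)$ for $\varepsilon\in(0,\infty]$. If $p_1(c^\infty)=\infty$, both ratios are infinite at $c^\infty$. Otherwise choose $a>0$ with $p_1(c^\infty)\le1/a$, and let $\varepsilon<\min\{1,a^{-2}\}$.

At $c^\varepsilon$, agent 1 can play as a spectator and obtain an estimate with mean squared error at most $1/a$ for every $\mu$. She can also collect $n=\varepsilon^{-1/2}-a$ without using it in her submission. Her sample mean is unbiased and independent of that estimate. Averaging the two with weights $n$ and $a$ gives risk at most $1/(n+a)$. By IC,
$$p_1(c^\varepsilon)\le2\sqrt\varepsilon-\varepsilon a .$$
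Let $\bar n_{-1}$ be the others' expected total collection in equilibrium. By Fact 1,
$$p_1(c^\varepsilon)\ge\frac1{\bar n_1+\bar n_{-1}}+\varepsilon\bar n_1\ge2\sqrt\varepsilon-\varepsilon\bar n_{-1}.$$
So $\bar n_{-1}\ge a$, and some other agent has penalty at least $a$.

On the other hand, if agent 1 collects $\varepsilon^{-1/2}$ and shares it, the outcome is IR and every penalty is at most $2\sqrt\varepsilon$. Letting $\varepsilon\to0$ proves both claims. ∎

### D.2 Proof of Theorem 4

Draw the costs independently and uniformly from $\{1/m,\dots,1\}$. We may assume that all penalties are finite.

**The mechanism.** Fix an agent. Let $P(j)$ and $n(j)$ be her expected penalty and collection given that her cost is $j/m$. Type $j$ can imitate type $j+1$, so $P(j+1)\ge P(j)+n(j+1)/m$. Also $P(j)\ge j\,n(j)/m$. By induction, $P(j)\ge\sum_{j'\le j}n(j')/m$. Adding the last two bounds and summing over $j$,
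$$2\sum_jP(j)\ge\sum_j\frac{j+(m-j+1)}m\,n(j)\ge\sum_jn(j).$$
Let $\bar P=\mathbb E\,\frac1m\sum_ip_i(c)$. The expected total collection is then at most $2m\bar P$. Fact 1 and Jensen's inequality give $\bar P\ge1/(2m\bar P)$, so $\bar P\ge1/\sqrt{2m}$.

**The baseline.** Let $n_i=1/\max\{c_i,r/m\}$ and $N=\sum_in_i$. Then $N\ge m$ and $n_i\le m/r$, so this division is $r$-redundant. Its spending is at most $1$, so $U_r\le2/\sqrt N$. Moreover,
$$\mathbb EN\ge m\sum_{j=r}^m\frac1j\ge\frac{m\ln m}2,\qquad \operatorname{Var}N\le m\,\mathbb EN .$$
By Chebyshev's inequality, $\Pr(N<\mathbb EN/2)\le8/\ln m$. Hence
$$\mathbb E\,U_r\le\frac4{\sqrt{m\ln m}}+\frac{16}{\sqrt m\,\ln m}\le\frac{20}{\sqrt{m\ln m}} .$$
It follows that $\bar P\ge(\sqrt{\ln m}/29)\,\mathbb E\,U_r$, so the claimed inequality holds at some profile. ∎

### D.3 Proof of Theorem 5

Assign the rows of $c$ to the agents by a uniformly random permutation. Let $\bar p_j(c)$ and $\bar n_j$ be the expected penalty and collection of the agent who receives row $j$. We may assume that all penalties under consideration are finite. By Fact 1 and Jensen's inequality,
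$$\max_j\bar p_j(c)\ge E(\bar n)+b(\bar n)\ge U_1(c).$$

Let $j$ attain the maximum, and obtain $\tilde c$ by making row $j$ a spectator. Under every permutation, the holder of row $j$ in $c$ could imitate a spectator. Thus $\bar p_j(\tilde c)\ge\bar p_j(c)\ge U_1(c)$.

Identical rows have the same expected penalty under a uniform permutation, and $\tilde c$ has at least $m/2$ spectator rows. The expected social penalty is therefore at least $mU_1(c)/2$. Some permutation $c'$ of $\tilde c$ attains this bound. ∎
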